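\documentclass[twoside,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CP}{\mathbb{CP}}
\newcommand{\bCP}{\overline{\mathbb{CP}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\nc}[1]{\langle\!\langle #1\rangle\!\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Lagrangian tori carrying arbitrary words]{Lagrangian tori carrying arbitrary words and symplectic 4-manifolds with small Euler characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct minimal symplectic 4-manifolds containing any odd number $n$ of disjoint Lagrangian tori which have nullhomotopic meridians and carry arbitrarily prescribed elements of a free or one-relator group. The Euler characteristic is $2n+7$. It follows that every finitely presented group with $r\ge1$ relations is the fundamental group of a minimal symplectic 4-manifold with $e\le 2r+7$, whatever the number $g$ of generators. The previous bound was $10+4(g+r)$. The coefficient $2$ is optimal, even among smooth 4-manifolds.
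\end{abstract}

\maketitle

\section{Introduction}

By splicing a fibered 3-manifold into a product of surfaces, and routing Lagrangian tori through its fibers, we extend the main theorem of Baldridge and Kirk \cite{BK1} from the two generators of $\ZZ^2$ to arbitrary elements of a large class of groups (see Theorem \ref{main}).

\medskip
\noindent{\bf Theorem.} {\em Let $\Gamma$ be the quotient of the fundamental group of a closed oriented 3-manifold by one relation; for instance $\ZZ^2$, a free group, or any one-relator group. Let $n$ be odd and let $w_1,\dots,w_n\in\Gamma$ be arbitrary. Then some closed minimal symplectic 4-manifold $R$ contains disjoint, homologically independent Lagrangian tori $T_1,\dots,T_n$ such that
\begin{itemize}
\item $e(R)=2n+7$ and $\sigma(R)=-1$,
\item every $T_i$ has nullhomotopic meridian in $R-(T_1\cup\dots\cup T_n)$,
\item $\pi_1(R-(T_1\cup\dots\cup T_n))=\pi_1(R)=\Gamma$,
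\item the two generators of $\pi_1(T_i)$ map to $w_i$ and $1$.
\end{itemize}}
\medskip

The theorem and its proof have the following consequences.
\begin{enumerate}
\item A group with $g$ generators and $r\ge1$ relations is the fundamental group of a minimal symplectic 4-manifold with
$$e=5+4\lceil r/2\rceil\le 2r+7,\qquad \sigma=-1$$
(Theorem \ref{groups}). The bound in \cite{BK1} is $12+8(g+r)$. The best later bound we know of is Yazinski's $10+4(g+r)$ \cite{Y}.
\item This is sharp up to an additive constant. The Euler characteristic needed to realize all $r$-relator groups symplectically lies between $2r-2$ and $2r+7$ (Corollary \ref{sharp}).
\item Each $\Gamma$ as above is the fundamental group of a minimal symplectic 4-manifold with $c_1^2=0$ and $b^+=b_1+1$ (Theorem \ref{bplus}). This answers a question of Akhmedov and Zhang \cite{AZ} for these groups.
\end{enumerate}

The constants above use a manifold from the recent preprint \cite{BK4}. If one uses the published manifold of \cite{BK3} instead, the same proofs give $e$ larger by one and $\sigma=-2$. We do not determine the best additive constant, and we do not reduce the size of the known examples in the special case of two tori carrying the generators of $\ZZ^2$.

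\section{Some 3-dimensional topology}\label{top}

We write $S^1=\RR/\ZZ$, $\nu$ for an open tubular neighborhood, and $\nc{\ }$ for normal closure. A {\em fibration} of a compact 3-manifold $E$ is a map $\theta:E\to S^1$ such that $\theta$ and $\theta|_{\partial E}$ are submersions. Its degree on a loop $\gamma$ is written $\theta(\gamma)$. We use two standard facts.
\begin{enumerate}
\item[(F1)] Fibered pieces glued along tori on which their fibrations are homotopic form a fibered manifold. This is because homotopic fibrations of a torus differ by a diffeomorphism isotopic to the identity.
\item[(F2)] Let $\gamma$ be a simple closed curve inside a fiber, with meridian $\mu$ and with push off $\lambda$ in the fiber. Dehn surgery with slope $\mu\lambda$ keeps the fiber and changes the monodromy by a Dehn twist. We call this {\em twisting along $\gamma$}.
\end{enumerate}
If $\mu$ is already trivial in the fundamental group of the complement of $\gamma$, then twisting changes the fundamental group only by killing $\gamma$. The same holds after $\partial E$ has been filled in or collapsed to a point.

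Harer \cite{H} studied which elements of a 3-manifold group are represented by fibered knots. The first lemma is a weak form of his result, and we include a proof.

\begin{lem}\label{null}
Every closed connected oriented 3-manifold $M$ has the same fundamental group as one which contains a nullhomotopic fibered knot.
\end{lem}

\begin{proof}
Take an open book for $M$ with connected binding \cite{My}. Write its page $P$ as a disc with bands, and let $x_j$ be the corresponding free generators of $\pi_1(P)$. Glue $P$ to its mirror image $\bar P$ along a boundary arc $I$ of the disc, and extend the monodromy by the identity. The new open book has fundamental group the free product of $\pi_1(M)$ with the free group on the $\bar x_j$. Its binding represents $v(x)v(\bar x)^{-1}$, where $v$ is the word given by $\partial P$.

An arc in $P$ with ends on $I$ which runs once over the $j$th band doubles to a simple closed curve $\gamma_j$ representing $x_j\bar x_j^{-1}$. Put these curves in different pages. The cocore of the $j$th band of $\bar P$ sweeps out a sphere which meets $\gamma_j$ once and misses the other curves. So all the meridians are trivial in the complement of the curves. Twisting along them imposes exactly the relations $\bar x_j=x_j$. The group becomes $\pi_1(M)$ and the binding becomes nullhomotopic.
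\end{proof}

A fibered knot is nullhomologous, so killing one can only impose a relation from the commutator subgroup. The next proposition removes this restriction by allowing the fiber several boundary circles on a single torus, as in the rational open books of \cite{BEV}.

\begin{prop}\label{fibered}
Let $M$ be a closed connected oriented 3-manifold, $w\in\pi_1(M)$, and $\Gamma=\pi_1(M)/\nc w$. There is a compact orientable 3-manifold $E$, bounded by one torus and fibered with connected fibers, such that $\pi_1(E/\partial E)\cong\Gamma$. Moreover, every fiber contains a one-holed torus $H$ with trivial image in $\pi_1(E/\partial E)$.
\end{prop}

\begin{proof}
We may assume that $w$ has finite order in $H_1(M)$. Indeed, if a knot representing $w$ has infinite order, then its meridian has finite order in the homology of the knot complement. Replace $M$ by an integral surgery on the knot, and $w$ by this meridian. The group $\Gamma$ is unchanged, since in both cases it is the knot group modulo its peripheral subgroup. By Lemma \ref{null} we may also assume that $M$ contains a nullhomotopic fibered knot $B$. Let $\theta_0$ be the fibration of $M-\nu B$, with $\theta_0(\mu_B)=1$.

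\smallskip
{\em Step 1.} Multiplying by a power of $\mu_B$, represent $w$ by a loop of $\theta_0$-degree one. This loop is freely homotopic to a section $K$ of $\theta_0$. Then $\theta_0$ restricts to a fibration of $E_1=M-\nu B-\nu K$, with $\theta_0(\mu_K)=0$. As $K$ has finite order in $H_1(M)$, its meridian has infinite order in $H_1(M-\nu K)$. Hence there is a smooth map $\varphi:M-\nu K\to S^1$ with $\varphi(\mu_K)=q>0$, and necessarily $\varphi(\mu_B)=0$. For a large integer $k$, the map $\theta_1=\varphi+kq\theta_0$ is a fibration of $E_1$. It has $\theta_1(\mu_K)=q$ and $\theta_1(\mu_B)=kq$.

\smallskip
{\em Step 2.} We make these two degrees equal by cabling. Let $\lambda_B$ be a longitude of $B$, and choose the sign so that $\theta_1(k\lambda_B\pm\mu_B)\ne0$. Consider the circle action on the solid torus $\overline{\nu B}$ whose regular orbits have slope $k\lambda_B\pm\mu_B$. Let $B'$ be an interior regular orbit, and let $U$ be the complement in $\overline{\nu B}$ of an invariant neighborhood of $B'$.

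The group $H_1(U)$ is free on $\lambda_B$ and $\mu_{B'}$, and $\mu_B=k\mu_{B'}$. So the class of $\theta_1|_{\partial\nu B}$ extends to an integral class on $U$ with value $q$ on $\mu_{B'}$. An invariant closed 1-form in this class takes a nonzero constant value on the vector field generating the action, and therefore defines a fibration of $U$. By (F1), $E_2=M-\nu B'-\nu K$ is fibered. After lifting to a cover of $S^1$, the fibers are connected, and $\mu_K$ and $\mu_{B'}$ have the same degree $d>0$. The knot $B'$ is nullhomotopic in $M$.

\smallskip
{\em Step 3.} Let $S$ be a sphere with four holes $\partial_0,\dots,\partial_3$. Let $h$ be the circle factor of $S\times S^1$, and let $J$ be the exterior of the trefoil. Glue the tori over $\partial_1,\partial_2,\partial_3$ to $\partial\nu K,\partial\nu B',\partial J$ respectively. In each case send $h$ to the meridian and $\partial_i$ to a longitude, directed so that the gluing reverses orientation. Call the result $E_3$. Its boundary is $\partial_0\times S^1$.

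Fiber $J$ by $d$ times its usual fibration. Fiber $S\times S^1$ by $(x,y)\mapsto f(x)+d\cdot y$, where $f:S\to S^1$ has the degrees on $\partial_1,\partial_2,\partial_3$ required by (F1). This gives a fibration of $E_3$. Its fibers are connected, because its class is already primitive on $E_2$.

Collapsing $\partial E_3$ kills $h$ and $\partial_0$. Killing $h$ kills $\pi_1(J)$ and reduces $\pi_1(E_2)$ to $\pi_1(M)$. Thus $\partial_3$ dies, and so does $\partial_2$, since $B'$ is nullhomotopic in $M$. Killing $\partial_0$ is then the same as killing $\partial_1$, which represents a conjugate of $w^{\pm1}$. By the Seifert-Van Kampen theorem,
$$\pi_1(E_3/\partial E_3)=\Gamma*\langle z\rangle,$$
where the free generator $z$ appears because $E_2$ and $S\times S^1$ meet along two tori.

\smallskip
{\em Step 4.} Lift an embedded arc in $S$ from $\partial_1$ to $\partial_2$ to a fiber of $S\times S^1$. Join its ends by an embedded arc in the connected fiber of $E_2$. This gives a simple closed curve $\gamma$ in a fiber of $E_3$, representing a conjugate of $az^{\pm1}$ for some $a\in\Gamma$.

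The torus $\partial\nu K$ meets $\gamma$ once. So the meridian of $\gamma$ is a commutator of two loops on the punctured torus, one of which is a copy of $h$. The arc does not separate $S$, so this copy of $h$ can be moved to $\partial E_3$ without crossing $\gamma$. Hence the meridian is trivial in $\pi_1((E_3-\gamma)/\partial E_3)$. Twisting along $\gamma$ produces a fibered manifold $E$ with
$$\pi_1(E/\partial E)=(\Gamma*\langle z\rangle)/\nc{az^{\pm1}}=\Gamma.$$
Every fiber meets $J$ in one-holed tori, and any of these serves as $H$.
\end{proof}

A path in $E$ with both ends on $\partial E$ represents an element of $\Gamma=\pi_1(E/\partial E)$. It is a familiar device to make a curve embedded by adding handles to the surface. Here the single handle $H$ is enough for every element.

\begin{lem}\label{arcs}
Let $E$ be as in Proposition \ref{fibered} and let $P$ be any fiber. Every element of $\Gamma$ is represented by a properly embedded arc in $P$.
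\end{lem}

\begin{proof}
Represent the element by a loop in $E$ based at $x\in\partial P$. Follow it by a path in $\partial E$, ending at some $y\ne x$, which makes the integral of $d\theta$ along the whole path zero. Lifting to the infinite cyclic cover $P\times\RR$ shows that the whole path is homotopic rel endpoints to a path $\rho$ in $P$.

View $P$ as obtained from a connected surface $P_0$ by replacing two discs $\Delta_1,\Delta_2$ with a tube lying in $H$. The circles $\partial\Delta_i$ are nullhomotopic in $E/\partial E$, so the map to $E/\partial E$ extends over $P_0$. Thus homotopies in $P_0$ do not change the element represented by a path.

Choose an embedded arc $a_1aa_2$ from $x$ to $y$, where $a$ crosses the tube from $\partial\Delta_1$ to $\partial\Delta_2$, and $a_1,a_2$ lie outside the tube. Then $\rho$ is homotopic to $a_1\ell aa_2$ for some loop $\ell$ in $P$. Since $\pi_1(H)$ dies in $\Gamma$, we may replace $\ell$ by a loop in $P_0$ without changing the element of $\Gamma$. After a homotopy in $P_0$, this loop misses $\Delta_2\cup a_2$.

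Drag $\Delta_1$ around $\ell$ by an isotopy of $P_0$ which fixes $\partial P_0\cup\Delta_2\cup a_2$ and returns $\Delta_1$ to itself pointwise. It takes $a_1$ to an embedded arc $a_1'$ which is homotopic to $a_1\ell$ in $P_0$. The arc $a_1'$ misses $\Delta_2\cup a_2$ and meets $\Delta_1$ only at its endpoint. So $a_1'aa_2$ is the required arc.
\end{proof}

\section{Constructing the manifold $R$}\label{construction}

Call a pair $(Z,F)$ {\em admissible} if $Z$ is a closed minimal symplectic 4-manifold and $F\subset Z$ is a symplectic surface of genus 2, with trivial normal bundle and $\pi_1(Z-F)=1$. Baldridge and Kirk proved that admissible pairs exist with
$$(e(Z),\sigma(Z))=(6,-2)\ \text{ \cite{BK3}}\qquad\text{and}\qquad (e(Z),\sigma(Z))=(5,-1)\ \text{ \cite[Theorem 3.1]{BK4}}.$$
The second example builds on the work of Akhmedov and Park \cite{AP}.

We use Gompf's symplectic sum \cite{G} and Luttinger surgery \cite{L,ADK}. Given a Lagrangian torus $T\subset X$ with meridian $\mu$ and an essential simple closed curve $\gamma\subset T$, {\em Luttinger surgery on $T$ along $\gamma$} will always have coefficient one. It produces a symplectic manifold with the same $e$ and $\sigma$, with the same form away from $T$, and with fundamental group $\pi_1(X-T)/\nc{\gamma\mu}$. Here $\gamma$ is pushed off $T$ by the Lagrangian framing. All our meridians will be trivial, so framings will not matter.

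We also need the following lemma, whose proof is the argument of Thurston and Winkelnkemper \cite{TW}.

\begin{lem}\label{extend}
Let $\theta$ be a fibration of a compact oriented 3-manifold $E$, with connected fibers. Let $\zeta$ be a 1-form defined near $\partial E$, with $d\theta\wedge d\zeta>0$ and with $\int_{\partial P}\zeta>0$ for every fiber $P$. Then there is a 1-form $\zeta'$ on $E$ which equals $\zeta$ near $\partial E$ and satisfies $d\theta\wedge d\zeta'>0$.
\end{lem}

\begin{proof}
Extend $\zeta$ arbitrarily to $E$. A fiber $P$ has an area form which equals $d\zeta$ near $\partial P$ and has total area $\int_{\partial P}\zeta$. Since $P$ is connected, this form is $d(\zeta+\rho_P)$ for a 1-form $\rho_P$ with compact support in the interior of $P$. Extend $\rho_P$ with compact support in the interior of $E$. Then $d(\zeta+\rho_P)$ is positive on all fibers over a neighborhood of $\theta(P)$. Take a finite partition of unity $\{\chi_P\}$ on $S^1$ subordinate to these neighborhoods, and put $\zeta'=\zeta+\sum(\chi_P\circ\theta)\rho_P$. On each fiber, $d\zeta'$ is a convex combination of area forms.
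\end{proof}

Fix an admissible pair $(Z,F)$, a group $\Gamma$ as in Proposition \ref{fibered}, an odd number $n=2m-1\ge1$, and elements $w_1,\dots,w_n\in\Gamma$.

Let $\theta:E\to S^1$ be given by Proposition \ref{fibered}. On $\partial E$ write $\theta=p\tau$, where $p\geq1$ and $\tau:\partial E\to S^1$ has connected fibers. By Lemma \ref{arcs}, the $w_i$ are represented by embedded arcs $\kappa_i$ in distinct fibers, none of which is $\theta^{-1}(0)$. Let $u_i^-,u_i^+\in(0,1)$ be the values of $\tau$ at the initial and final points of $\kappa_i$. The sets $\{u_i^-,u_i^+\}$ are pairwise disjoint. Choose $\delta>0$ so that they all lie in $(3\delta,1-3\delta)$.

\medskip
\noindent{\bf A product of surfaces.}
In a closed surface $\widehat\Sigma$ of genus $m$, write the complement of an open disc as a disc $D$ with $2m$ bands $b_0,\dots,b_n$ attached. Let $\Sigma$ be this subsurface together with an outer collar. Let $c_j$ be a simple closed curve formed by the core of $b_j$ and an arc in $D$. Let $d_j$ be the cocore of $b_j$, extended across the collar to $\partial\Sigma$.

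Split $F$ into two one-holed tori. In the first choose a nonseparating annulus $A=[0,1]\times S^1$, with coordinates $(u,s)$, and a simple closed curve $t$ which meets $A$ in $[0,1]\times\{0\}$. In the second choose simple closed curves $s',t'$ which cross once. Let $\xi$ be a closed 1-form on $F$ which equals $ds$ on $A$ and vanishes on the second one-holed torus. Choose area forms $\omega_\Sigma$ on $\widehat\Sigma$ and $\omega_F$ on $F$, with $\omega_F=du\wedge ds$ on $A$.

After rescaling the form on $Z$, take the symplectic sum $V$ of $Z$ and $\widehat\Sigma\times F$ along $F$ and a fiber over a point outside $\Sigma$. Then
$$V=(\Sigma\times F)\cup Z_0,\qquad e(V)=e(Z)+4m,\qquad\sigma(V)=\sigma(Z),$$
where $Z_0\cong Z-\nu F$ is simply connected. The symplectic form $\omega$ is $\omega_\Sigma+\omega_F$ on $\Sigma\times F$. The group $\pi_1(V)=\pi_1(\widehat\Sigma)$ is normally generated by $c_0,\dots,c_n$.

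Let $f_j:b_j\to[0,1]$ be a nondecreasing function of the lengthwise coordinate, equal to $0$ near the initial end and to $1$ near the final end. Put
$$\epsilon_0=1,\qquad \epsilon_i=u_i^+-u_i^-\quad(1\le i\le n).$$
Let $\eta$ be the closed 1-form which is $0$ on $D$ and $\epsilon_j\,df_j$ on $b_j$. It has period zero around the collar, so it extends to a closed form on $\Sigma$ vanishing near $\partial\Sigma$. Then $\omega'=\omega+\eta\wedge\xi$ is a closed form on $V$. It is symplectic, whatever the size of the $\epsilon_j$: the products $\omega_\Sigma\wedge\eta$, $\omega_F\wedge\xi$ and $(\eta\wedge\xi)^2$ all vanish, so $\omega'^2=\omega^2$.

Let $Q=\Sigma\times[0,1]$, so that $\Sigma\times A=Q\times S^1$. Choose a primitive $\zeta$ of $\omega_\Sigma$ on $\Sigma$. On $Q\times S^1$ we have
\begin{equation}\label{form}
\omega'=d\zeta+\alpha\wedge ds,\qquad\text{where }\alpha=du+\eta\text{ and }\alpha\wedge d\zeta>0.
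\end{equation}

\medskip
\noindent{\bf Splicing in $E$.}
Pick an interior point $o\in D$, and define a knot $C$ in the interior of $Q$ as follows. It rises vertically from $(o,2\delta)$ to $(o,1-2\delta)$. It keeps rising as it moves over $D$ to the initial end of $b_0$, which it reaches at level $u=1-\delta$. It then crosses $b_0$, ending at level $\delta$, and finally rises over $D$ back to $(o,2\delta)$. While $C$ crosses $b_0$, the function $u+f_0$ goes from $1-\delta$ to $1+\delta$, and we make it increase with positive derivative. Thus $\alpha$ is positive along $C$, and $\int_C\alpha=1$.

It follows that $C$ has a closed tubular neighborhood $N\cong D^2\times S^1$ on which $\alpha=d\tau$, where $\tau$ is the circle coordinate. We take $N$ thin, lying over $D\cup b_0$, and such that
$$N\cap(D\times[3\delta,1-3\delta])=D'\times[3\delta,1-3\delta]$$
for a small disc $D'$ about $o$. We normalize $\tau$ to equal $u$ on this set.

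Identify a collar of $\partial E$ in $E$ with a collar of $\partial N$ in $N$ so that $\theta=p\tau$ and the two functions $\tau$ agree on the boundary. Orient $E$ accordingly, and set
$$Y=(Q-\operatorname{int}N)\cup E,\qquad X=(V-\operatorname{int}N\times S^1)\cup(E\times S^1).$$
The form $\alpha$ extends over $E$ as $d\theta/p$. The boundary of a fiber of $E$ is also the oriented boundary of $p$ meridian discs of $N$, and $d\zeta$ is positive on these discs. By Stokes' theorem, Lemma \ref{extend} applies. So $\zeta$ extends from $Q-\operatorname{int}N$ to $Y$ with $\alpha\wedge d\zeta>0$. Formula \eqref{form} now defines a symplectic form on $Y\times S^1$, and hence on $X$.

Let $\widehat E$ be the closed surface bundle obtained by filling $\partial E$ with a solid torus whose meridian discs cap off the fibers. Its core $\widehat C$ is transverse to the fibers. So $\widehat C\times S^1$ is a symplectic torus for Thurston's symplectic form \cite{T} on $\widehat E\times S^1$. As an oriented smooth manifold,
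\begin{equation}\label{sum}
X\text{ is a symplectic sum of }V\text{ and }\widehat E\times S^1\text{ along }C\times S^1\text{ and }\widehat C\times S^1.
\end{equation}
In particular $e(X)=e(V)$ and $\sigma(X)=\sigma(V)$.

\medskip
\noindent{\bf The Lagrangian tori.}
For $1\le i\le n$, close up $\kappa_i$ to a loop $\gamma_i\subset Y$ by three arcs:
\begin{enumerate}
\item an arc in $(D-\operatorname{int}D')\times\{u_i^+\}$ from the final point of $\kappa_i$ to the initial end of $b_i$;
\item the graph of $u=u_i^+-\epsilon_if_i$ over the core of $b_i$, which ends at level $u_i^-$;
\item an arc in $(D-\operatorname{int}D')\times\{u_i^-\}$ back to the initial point of $\kappa_i$.
\end{enumerate}
If $u_i^+=u_i^-$, then the first and third arcs are spanning arcs of one annulus with distinct endpoints, and we take them disjoint. The form $\alpha$ vanishes along all three arcs and along $\kappa_i$. After rounding corners in a leaf of $\ker\alpha$, the curve $\gamma_i$ is smooth and embedded. These curves are disjoint, since they use different fibers of $E$, different levels over $D$, and different bands. By \eqref{form}, the tori
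$$T_i=\gamma_i\times S^1\subset Y\times S^1\qquad(1\le i\le n)$$
are disjoint and Lagrangian.

Let $s_0',\dots,s_n'$ be disjoint parallel copies of $s'$. Since $\xi$ vanishes near them, the tori
$$L_j=c_j\times s_j'\qquad(0\le j\le n)$$
are Lagrangian. They are disjoint from each other and from $Y\times S^1$. Let $X^*$ be the complement in $X$ of all the $T_i$ and $L_j$.

\begin{prop}\label{pi1}
The meridians of all the $T_i$ and $L_j$ are trivial in $\pi_1(X^*)$, so that $\pi_1(X^*)=\pi_1(X)$. Moreover
$$\pi_1(X)/\nc{c_0,\dots,c_n}\cong\Gamma,$$
by an isomorphism which sends $\gamma_i$ to a conjugate of $w_i$ and the circle factor of $T_i$ to $1$.
\end{prop}

\begin{proof}
The annulus $d_j\times t'$ meets $L_j$ transversely once and misses all the other tori. The annulus $d_j\times t$ misses every $L_k$, and it meets $Q\times S^1$ in $d_j\times[0,1]\times\{0\}$. For $j\ge1$ it therefore misses $N\times S^1$, so it lies in $X$. It meets $T_j$ transversely once and misses the other $T_i$. The boundary circles of all these annuli lie in the simply connected set $Z_0\subset X^*$. Each meridian is a product of conjugates of two such circles, and so is trivial. Since the meridians normally generate the kernel of the surjection $\pi_1(X^*)\to\pi_1(X)$, this proves the first statement.

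In $V$, the annulus $d_0\times t$ meets $C\times S^1$ transversely once. The same argument gives $\pi_1(V-\operatorname{int}N\times S^1)=\pi_1(V)$, and this group is normally generated by the $c_j$. By the Seifert-Van Kampen theorem,
$$\pi_1(X)/\nc{c_0,\dots,c_n}=\pi_1(E\times S^1)/\nc{\pi_1(\partial E\times S^1)}=\pi_1(E/\partial E)=\Gamma.$$
The isomorphism is induced by the map $X\to E/\partial E$ which projects $E\times S^1$ to $E$ and collapses everything else. This map takes $\gamma_i$ to the loop given by $\kappa_i$, and the circle factor to a point.
\end{proof}

Let $R$ be obtained from $X$ by Luttinger surgery on each $L_j$ along $c_j$. The $T_i$ remain Lagrangian. By Proposition \ref{pi1}, their complement has fundamental group $\Gamma$, and their meridians are trivial in it. Capping the annuli $d_i\times t$ with nullhomotopies in $Z_0$ gives classes in $H_2(R)$ dual to the $T_i$. So the classes $[T_i]$ are linearly independent. Minimality is proved in Proposition \ref{minimal} below. Altogether we have the following.

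\begin{thm}\label{main}
Let $(Z,F)$ be admissible. Let $\Gamma=\pi_1(M)/\nc w$, where $M$ is a closed connected oriented 3-manifold and $w\in\pi_1(M)$. Let $w_1,\dots,w_n\in\Gamma$, with $n$ odd. There is a closed minimal symplectic 4-manifold $R$ with
$$e(R)=e(Z)+2n+2,\qquad\sigma(R)=\sigma(Z),\qquad\pi_1(R)=\Gamma,$$
which contains disjoint Lagrangian tori $T_1,\dots,T_n$ that are linearly independent in $H_2(R;\RR)$. Their meridians are nullhomotopic in $R-\bigcup T_i$, and $\pi_1(R-\bigcup T_i)\to\pi_1(R)$ is an isomorphism. For suitable basing paths, the two generators of $\pi_1(T_i)$ map to $w_i$ and $1$.\qed
\end{thm}

The theorem of the introduction is the case $e(Z)=5$. Free groups, and hence one-relator groups, are covered by taking $M$ to be a connected sum of copies of $S^1\times S^2$.

\medskip
\noindent{\bf Remark.} The passage from $V$ to $X$ is a form of Fintushel and Stern's knot surgery \cite{FS1}. Lagrangian tori built from curves in a fiber appear in the work of Vidussi \cite{V} and of Fintushel and Stern \cite{FS2}. Surgery on product tori such as the $L_j$ is the method of \cite{FPS,BK3}. The additional step here is to let each $T_i$ pass through both regions. It picks up the word $w_i$ in $E\times S^1$, which has Euler characteristic zero, and it picks up a dual sphere in $b_i\times F$.

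\section{Imposing relations by Luttinger surgery}\label{surgery}

Let $G=\pi_1(M)/\nc{w_0,\dots,w_{r-1}}$ with $r\ge1$. If $r$ is odd, add one trivial relation, so that there are $2m$ relations with $m=\lceil r/2\rceil$. Apply Theorem \ref{main} to $\Gamma=\pi_1(M)/\nc{w_0}$ and the other $n=2m-1$ relations. Then perform Luttinger surgery on every $T_i$ along $\gamma_i$, and call the result $R_G$. The meridians are trivial, so
$$\pi_1(R_G)=\Gamma/\nc{w_1,\dots,w_n}=G.$$
Together with Proposition \ref{minimal}, this proves the following theorem.

\begin{thm}\label{groups}
Let $G$ be the quotient of the fundamental group of a closed oriented 3-manifold by $r\ge1$ relations. For example, $G$ may be any group presented with finitely many generators and $r$ relations. For each admissible pair $(Z,F)$, there is a closed minimal symplectic 4-manifold $R_G$ with
$$\pi_1(R_G)=G,\qquad e(R_G)=e(Z)+4\lceil r/2\rceil,\qquad\sigma(R_G)=\sigma(Z).$$
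In particular $(e,\sigma)$ can be $(5+4\lceil r/2\rceil,-1)$ or $(6+4\lceil r/2\rceil,-2)$.\qed
\end{thm}

For instance, every finitely presented group with at most two relations is realized with $e=9$, and so is the fundamental group of every closed oriented 3-manifold.

\smallskip
Gompf \cite{G} proved that every finitely presented group is the fundamental group of a closed symplectic 4-manifold. For a presentation with $g$ generators and $r$ relations, Baldridge and Kirk obtained $e=12+12(g+r)$ in \cite{BK0}, then $12+8(g+r)$ in \cite{BK1}, and then $10+6(g+r)$ in \cite{BK3}. Yazinski \cite{Y} lowered this to $10+4(g+r)$; see also \cite{TY}. These constructions attach one building block for each generator and each relation, and the improvements came from smaller blocks. For free products of cyclic groups, a bound independent of the number of factors was obtained by Akhmedov and Zhang \cite{AZ}.

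The manifold of \cite{BK1} itself, with $\pi_1=\ZZ^2$ and $e=8$, was followed by smaller ones with the same group and a similar pair of tori. These have $e=6$ \cite{BK3} and $e=5$ (Torres \cite{To}, using \cite{AP}). For that particular group and pair of elements, they are all smaller than the manifold given by Theorem \ref{main}.

\section{Minimality}

We use three known results.
\begin{enumerate}
\item[(M1)] A closed symplectic 4-manifold is minimal if and only if it contains no smoothly embedded sphere of square $-1$ (Taubes \cite{Ta}, Li \cite{Li}). So minimality depends only on the oriented smooth manifold.
\item[(M2)] A symplectic sum along surfaces of positive genus is minimal, provided that neither summand is an $S^2$-bundle and neither surface complement contains a symplectic sphere of square $-1$ (Usher \cite{U}).
\item[(M3)] Luttinger surgery preserves minimality (Ho and Li \cite[Proposition 3.1]{HL}).
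\end{enumerate}

\begin{prop}\label{minimal}
The manifolds $V$, $X$, $R$ and $R_G$ are minimal.
\end{prop}

\begin{proof}
The manifolds $\widehat\Sigma\times F$ and $\widehat E\times S^1$ are aspherical; for the second, note that the fiber contains $H$. So they are minimal and are not $S^2$-bundles.

The manifold $Z$ is minimal by hypothesis. It is simply connected, so if it were an $S^2$-bundle it would be $S^2\times S^2$. There a class of square zero is a multiple of a sphere factor, and the adjunction formula excludes a symplectic representative of genus 2. Hence $V$ is minimal by (M2), and by (M1) it remains so for the form $\omega'$.

Since $e(V)>4$, the manifold $V$ is not an $S^2$-bundle. So $X$ is minimal by \eqref{sum}, (M2) and (M1). Finally, (M3) applies to $R$ and $R_G$.
\end{proof}

\section{Further consequences}

\subsection{Lower bounds}
The next proposition is the standard estimate of Hausmann and Weinberger \cite{HW}, sharpened in the usual way by means of cup products.

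\begin{prop}\label{lower}
For each $r\ge1$ there is a group $G_r$ with two generators and $r$ relations such that every closed oriented 4-manifold with fundamental group $G_r$ has
$$e\ge2r-2+|\sigma|\qquad\text{and}\qquad b^+\ge b_1+r-2.$$
\end{prop}

\begin{proof}
Take generators $x,y$ and relators $v_i=\prod_{k=1}^{100}xy^{100i+k}$ for $1\le i\le r$. The exponents of $y$ are all different, so a piece in the sense of small cancellation theory contains at most one letter $x^{\pm1}$. A piece of $v_i$ thus has length at most $200i+201$, whereas $v_i$ has length greater than $10^4i$. So the presentation satisfies $C'(1/6)$. No relator is a proper power, and therefore the presentation complex is aspherical \cite{LS}. In particular $b_2(G_r)=b_1(G_r)+r-2$ and $H^4(G_r;\RR)=0$.

Let $W$ be a closed oriented 4-manifold with $\pi_1(W)=G_r$. Then $H^2(G_r;\RR)$ injects into $H^2(W;\RR)$, and its image is isotropic. Hence $b^\pm(W)\ge b_1(W)+r-2$. Both inequalities follow.
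\end{proof}

Let $q(G)$ be the least Euler characteristic of a closed symplectic 4-manifold with fundamental group $G$. Theorem \ref{groups} and Proposition \ref{lower} give the following.

\begin{cor}\label{sharp}
For $r\ge1$, the maximum of $q(G)$ over all finitely presented groups with $r$ relations lies between $2r-2$ and $2r+7$. For even $r$ it is at most $2r+5$.\qed
\end{cor}

Thus any bound $q(G)\le ag+br+c$ valid for all presentations has $b\ge2$, and we attain $(a,b)=(0,2)$. A bound with $a<0$, applied to free groups of large rank, would give symplectic 4-manifolds of negative Euler characteristic which are not blowups of ruled surfaces. Gompf has conjectured that there are none. The rate in Theorem \ref{main} is also optimal. If $\Gamma=1$, the $n$ tori span an isotropic subspace of dimension $n$, which forces $e\ge2n+2$.

\subsection{Groups realized with small $b^+$}
Akhmedov and Zhang \cite{AZ} asked whether every finitely presented group is the fundamental group of a symplectic 4-manifold with $b^+\le b_1+1$. They proved this for free products of cyclic groups, among others. Proposition \ref{lower} with $r\ge4$ shows that the answer is no in general. The manifolds $R_G$ with $e(Z)=5$ or $6$ have $b^+=b_1+1+2\lceil r/2\rceil$. For one relation we can do better.

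\begin{thm}\label{bplus}
Every group $\Gamma$ as in Theorem \ref{main} is the fundamental group of a closed minimal symplectic 4-manifold with $e=12$ and $\sigma=-8$. This manifold has $c_1^2=0$ and $b^+=b_1+1$.
\end{thm}

\begin{proof}
Sum $\widehat E\times S^1$ with the rational elliptic surface, along $\widehat C\times S^1$ and a regular fiber. The fiber has simply connected complement, so the sum has fundamental group $\pi_1(E/\partial E)=\Gamma$. It has $e=12$ and $\sigma=-8$, which gives $c_1^2=2e+3\sigma=0$ and $1-b_1+b^+=(e+\sigma)/2=2$. The fiber is dual to the first Chern class of the elliptic surface, so it meets every symplectic sphere of square $-1$. The sum is therefore minimal by (M2).
\end{proof}

\subsection{What remains open}
Smoothly, a presentation is realized with $e=2-2g+2r$. Kotschick \cite{K} showed, using free groups, that this cannot be matched symplectically up to a constant. It is still conceivable that
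$$q(G)\le2\max(r-g,0)+c$$
for a universal constant $c$. Theorem \ref{groups} proves such a bound when $g$ is bounded and when $r$ is bounded. We have neither proved nor disproved it in general. The first case to decide is whether $q$ is bounded on groups with balanced presentations.

\end{document}
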